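\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pK}{\delta p_{\rm Kel}}
\newcommand{\mus}{\mu_{\rm sat}}

\begin{document}

\title{Kelvin equation for capped pores of arbitrary width and cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine how capillary condensation in a capped pore depends on its depth $D$. The modified Kelvin equation of Malijevsk\'y and
Parry treats rectangular grooves by comparing circular menisci. For narrow grooves it predicts that the shift from the infinite slit changes
sign at a contact angle $\theta^*\approx31^\circ$. We prove that the shift in chemical potential is $(W_B-W_T)/(D\,\Delta\Gamma)$ to leading
order. Here $W_B,W_T\geq0$ are the free energies binding the meniscus to the bottom and the top, and $\Delta\Gamma$ is the adsorption jump of the
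infinite pore. This holds for any cross-section in macroscopic capillarity and in a van der Waals density functional theory, and for the lattice
gas in a groove of any width with all fluctuations included. We prove that $W_T=0$ in the first two models, and in the third when the top is an
inert lid. The $1/D$ shift then cannot reverse, although in narrow pores it can vanish over a whole range of partially wetting walls. For wide
pores whose cross-section has an inscribed circle, and whose corners hold no liquid filaments, we locate the transition explicitly through order
$D^{-2}$ by minimizing over all liquid configurations.
\end{abstract}

\maketitle

A vapour confined by walls that favour the liquid condenses below saturation, at a pressure given for an infinitely deep slit by the Kelvin
equation \cite{evans90}. Real pores have ends, and the menisci that form there couple condensation to wetting and corner filling. In a capped
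groove the transition can be viewed as the unbinding of a meniscus from the bottom or the top, and its order depends on the wettability of the cap
\cite{parry07,rascon13,yatsyshin,mp14}. The ends also move the transition. Following work on open pores \cite{mpp17}, Malijevsk\'y and Parry
\cite{mp18} described this shift, for a groove of width $L$ and depth $D$, by replacing Young's angle $\theta$ with an edge contact angle
$\theta_E$. They argued that narrow grooves lack corner menisci, and concluded that $\theta_E<\theta$ when $\theta<\theta^*\approx31^\circ$. A
finite groove would then fill at a lower pressure than an infinite one. Edge contact angles have since been applied to meniscus depinning
\cite{mp21} and finite wedges \cite{janek26}, and corrected for wetting films \cite{mal26}. These theories all balance states with menisci of
prescribed shape, and their use at molecular widths rests on numerical tests. The rigorous theory of surface-induced shifts of Borgs and
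Koteck\'y \cite{bk} requires low temperatures and weak boundary fields. In this paper we first solve the macroscopic problem in three dimensions
without prescribing the shape of the liquid. We then prove a Kelvin equation that is exact to order $1/D$ at any width, and determine the sign of
the shift.

Consider first a wide pore $\Sigma\times(0,D)$ cut into a solid that fills $z<D$. The cross-section $\Sigma$ is a bounded connected Lipschitz
domain of area $A$ and perimeter $P$. For a groove, $\Sigma$ is an interval, $A=L$, $P=2$, and all quantities are per unit length. The contact
angle is $0<\theta<\pi/2$ on the side walls and outer face, and $0<\theta_B\leq\pi/2$ on the bottom. At $\delta p=p_{\rm sat}-p>0$, liquid of
volume $V$ has the excess grand potential
\bb
\Omega=\gamma\left(S_{lg}-S_w\cos\theta-S_B\cos\theta_B\right)+\delta p\,V, \label{macro}
\ee
where $S_{lg}$ is the area of the liquid-gas interface and $S_w$, $S_B$ are the wetted areas. We define the edge contact angle for any
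cross-section by writing the condensation pressure as $\delta p_{cc}=\gamma P\cos\theta_E/A$.

Two operations simplify the minimization. First, removing all liquid above $z=D$ lowers $\Omega$, because the interface removed is at least as
large as its projection onto that plane. The open mouth is therefore equivalent to a lid of contact angle $\pi$. Second, we may stack the liquid
on each vertical line against the bottom, up to a height $u({\bf x})$. This preserves $V$ and $S_w$, does not decrease $S_B$, and does not
increase $S_{lg}$ by the usual rearrangement inequality \cite{giusti}. It remains to minimize
\begin{align}
\Omega[u]={}&\gamma\int_{u>0}\left(\sqrt{1+|\nabla u|^2}-\cos\theta_B\right)\nonumber\\
&-\gamma\cos\theta\oint_{\partial\Sigma}u+\delta p\int_\Sigma u \label{graph}
\end{align}
over functions $0\leq u\leq D$ of bounded variation, with vertical pieces of interface counted by their area. The dry part of the bottom,
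$\{u=0\}$, is arbitrary.

Suppose for now that the infinite pore supports a meniscus $z=u_0({\bf x})$ spanning $\Sigma$, with slope continuous up to the boundary. This
excludes corners sharp enough to hold liquid filaments, to which we return below. If $\psi({\bf x})$ is the inclination of this free meniscus,
then
\bb
\nabla\cdot(\cos\psi\,\nabla u_0)=\frac{\pK}{\gamma},\qquad \cos\psi\,\partial_nu_0=\cos\theta, \label{free}
\ee
in $\Sigma$ and on $\partial\Sigma$ respectively, and $\pK=\gamma P\cos\theta/A$. We set $\min u_0=0$ and $H=\max u_0$. As in the existence theory
of capillary surfaces \cite{finn}, we multiply Eq.~(\ref{free}) by $u$ and integrate by parts. With $\Delta p=\pK-\delta p$, Eq.~(\ref{graph})
becomes
\begin{align}
\Omega[u]&=\gamma w_0+\gamma G[u]-\Delta p\,V, \label{identity}\\
G[u]&=\int_{u>0}e-\int_{u=0}(\cos\psi-\cos\theta_B), \label{G}
\end{align}
where $w_0=\int_\Sigma(\cos\psi-\cos\theta_B)$ and
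\bb
e=\sqrt{1+|\nabla u|^2}-\cos\psi\,(1+\nabla u_0\cdot\nabla u).
\ee
By the Cauchy-Schwarz inequality $e\geq0$, with equality only where $\nabla u=\nabla u_0$. A free meniscus at any height thus has $G=0$, and $G$
can be negative only if part of the bottom is dry. The free energy binding the meniscus to the bottom is $\gamma w$, where $w=-\min_{u\geq0}G$.
Write $y_+=\max(y,0)$. Using the trial states $u=(u_0-\tau)_+$ on one side, and $e\geq0$ on the other, we obtain
\bb
\max_\tau\!\int_{u_0\leq\tau}\!\!(\cos\psi-\cos\theta_B)\leq w\leq\!\int_\Sigma(\cos\psi-\cos\theta_B)_+. \label{bounds}
\ee
The minima of $u_0$ lie in the interior, where $\psi=0$, so a small $\tau$ shows that $w>0$.

The two competing states can now be read from Eq.~(\ref{identity}). One is the bound state, with $G=-w$; let $V_0$ be its volume, or the largest
such volume if it is not unique. The other is the free meniscus raised until it touches the rim, with $G=0$ and volume $V_D=A(D-H)+\int u_0$. We
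prove in part A of the supplementary material that a deep pore fills in a single jump, from $V=O(1)$ to $V\geq V_D$, at
\bb
\delta p_{cc}=\pK-\frac{\gamma w}{V_D-V_0}+o(D^{-2}). \label{wide}
\ee
In particular $\cos\theta_E=\cos\theta-w/(PD)+O(D^{-2})$, so that $\theta_E>\theta$.

The bounds (\ref{bounds}) coincide for a large family of pores. Let $\Sigma$ be a disc of radius $r$, an interval of length $2r$, or a convex
polygon whose sides all touch a circle of radius $r$. This includes all triangles, rhombi and regular polygons. Let $2\alpha$ be the smallest
interior angle, with $\alpha=\pi/2$ if there are no corners. For $\theta>\pi/2-\alpha$ the free meniscus is part of a sphere, or for a groove a
circle, of radius $R=r/\cos\theta$ \cite{concus,finn}. Its largest inclination obeys $\sin\psi_m=\cos\theta/\sin\alpha$. Since
$u_0=R(1-\cos\psi)$, the choice $\tau=R(1-\cos\theta_B)$ makes the two bounds equal:
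\bb
w=\int_\Sigma d{\bf x}\left(\sqrt{1-|{\bf x}|^2/R^2}-\cos\theta_B\right)_+. \label{w}
\ee
Equality fixes the dry set and forces $e=0$ elsewhere. The unique bound state is therefore $(u_0-\tau)_+$, the same sphere lowered until it cuts
the bottom at the angle $\theta_B$. It follows that $\int u_0-V_0=A\tau-Rw$, and Eq.~(\ref{wide}) becomes
\bb
\delta p_{cc}=\pK-\frac{\gamma w}{A[D+R(\cos\psi_m-\cos\theta_B)]-Rw} \label{explicit}
\ee
with an error $o(D^{-2})$.

Let us take identical walls, $\theta_B=\theta$. For a groove, Eq.~(\ref{w}) gives $2w/L=\theta\sec\theta-\sin\theta$ when $\theta\leq\pi/4$, and
$2w/L=(\pi/2-\theta)\sec\theta+\sin\theta-2\cos\theta$ otherwise. These are the wide-groove coefficients of Ref.~\cite{mp18}, which are thereby
shown to describe the global minimum. In three dimensions, for $\pi/2-\alpha<\theta\leq\pi/4$, the dry patch is a disc inside $\Sigma$ and
\bb
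w=\frac{\pi R^2}{3}(1-\cos\theta)^2(2+\cos\theta).
\ee
A cylinder and all the admissible polygons circumscribing it thus share one binding free energy. For a cylinder with $\theta\geq\pi/4$ the bottom
is dry and $w=\pi R^2[\frac23(1-\sin^3\theta)-\cos^3\theta]$. In a polygon, liquid survives in the sharpest bottom vertices until
$\tan\theta=1/\sin\alpha$, which is $54.7^\circ$ for a square. As complete wetting is approached, the $1/D$ coefficient vanishes as $\theta^3$ in
a groove and as $\theta^4$ in a cylinder.

Equation (\ref{identity}) also clarifies the meaning of $\theta^*$. Suppose, with Ref.~\cite{mp18}, that corner menisci are forbidden, so that the
bottom of a groove is either wholly dry or wholly wet. Comparing the empty groove with the full one replaces $w$ by $w_0$, which is negative for
$\theta<\theta^*$. However, this comparison omits the state $u=u_0$, in which a single meniscus rests just above the bottom. For $\Delta p<0$ that
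state has a lower grand potential than every wet state of larger volume. For $\Delta p>0$ and $w_0<0$, the raised meniscus beats every allowed
state of smaller volume. The restricted groove therefore fills exactly at $\pK$ when $\theta<\theta^*$. Its coefficient is $\max(w_0,0)$, and
$\theta^*$ is the angle at which the meniscus unbinds from the bottom.

To decide what happens in narrow pores we need a theory that does not use surface tensions. We consider three models.

(i) The functional (\ref{macro}), now for any $\Sigma$ and any contact angles, so that corner filaments are allowed. Here we set
$\mu=-\delta p$, $\mus=0$, and count the liquid volume as the adsorption.

(ii) The van der Waals density functional theory (DFT), for any $\Sigma$ of any size,
\bb
\Omega[\rho]=\int[f(\rho)-\mu\rho]-\frac12\iint J(|{\bf r}-{\bf r}'|)\rho({\bf r})\rho({\bf r}'). \label{dft}
\ee
Here $f$ is the Carnahan-Starling free-energy density, and the attraction $J\geq0$ is bounded and of finite range. As in Sullivan's model
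\cite{sullivan}, the walls act through the same kernel: the solid enters the double integral with a frozen density $\rho_w$. We take
$\rho_g<\rho_w<\rho_l$, where $\rho_g$ and $\rho_l$ are the coexisting bulk densities. Such walls are partially wet. The mouth opens into a
reservoir of any fixed size, a box that stands on the outer face and is closed by hard walls.

(iii) The nearest-neighbour lattice gas with attraction $J>0$ in a groove of any width, treated exactly. The wall potential is arbitrary, provided
it equals that of the infinite slit beyond a fixed distance from the ends. The top may be a lid or a reservoir of fixed cross-section.

In each case we assume that the infinite pore has a first-order transition at some $\mu_c<\mus$. There the adsorption per unit depth jumps from
$\Gamma_g$ to $\Gamma_l=\Gamma_g+\Delta\Gamma$. At finite depth the step in the total adsorption $N(\mu)$ may be rounded. We therefore locate it by
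an equal-area rule on the window $\mu_\pm=\mu_c\pm X/D$, with $X$ large:
\bb
\frac1D\int_{\mu_-}^{\mu_+}\!N\,d\mu=\Gamma_g(\mu_{cc}-\mu_-)+\Gamma_l(\mu_+-\mu_{cc}). \label{area}
\ee
For a sharp step, $\mu_{cc}$ is its position.

To define the binding free energies we introduce two reference ends. Beyond a $-$ end, space is empty. Beyond a $+$ end, the fluid is frozen in a
dense state. This is liquid in (i), a full layer in (iii), and a uniform density $\rho_+$ in (ii). We may choose any $\rho_+$ with
\bb
\rho_+\geq\rho_w,\qquad\rho^\dagger<\rho_+<\rho_l, \label{plus}
\ee
where $\rho^\dagger$ is the largest bulk density with chemical potential $\mu_c$, normally that of the metastable liquid. Let $\omega^{bt}$ be the
equilibrium grand potential with bottom $b$ and top $t$. At $\mu=\mu_c$ we define
\begin{align}
W_B&=\lim_{D\to\infty}\left(\omega^{b+}+\omega^{+-}-\omega^{++}-\omega^{b-}\right),\label{WB}\\
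W_T&=\lim_{D\to\infty}\left(\omega^{-t}+\omega^{+-}-\omega^{--}-\omega^{+t}\right).\label{WT}
\end{align}
The first three terms of $W_B$ describe liquid on the real bottom with a meniscus far above it, and the last is the optimum for the same ends.
$W_T$ is the analogue for the top. Both limits exist and are non-negative. In parts B and C of the supplementary material we prove that
\bb
\mu_{cc}-\mu_c\simeq\frac{W_B-W_T}{D\,\Delta\Gamma}. \label{main}
\ee
Precisely, the upper limit of $|D\,\Delta\Gamma(\mu_{cc}-\mu_c)-W_B+W_T|$ as $D\to\infty$ is $O(1/X)$. No expansion in the width or the temperature
is involved, and either end may be completely wet or dry. When Eq.~(\ref{wide}) applies, it is the case $W_B=\gamma w$, $W_T=0$,
$\Delta\Gamma=A$.

Thus $\theta_E<\theta$ at order $1/D$ requires the mouth to bind the meniscus more strongly than the bottom does. We prove in part D that
\bb
W_T=0 \label{top}
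\ee
in models (i) and (ii). The same holds in model (iii) if the top is an inert lid and the potential near it is no more attractive than in the
infinite slit. Equations (\ref{main}) and (\ref{top}) are our main result. The second follows from a bound that is uniform in the depth: for small
$s>0$,
\bb
N(\mu_c-s)\leq\Gamma_gD+Q(s),\qquad\lim_{s\to0}sQ(s)=0, \label{nofill}
\ee
where $Q$ does not depend on $D$. Setting $s=x/D$ shows that, for any fixed $x>0$, a deep pore contains a vanishing fraction of capillary liquid
at $\mu_c-x/D$. In the DFT this bound, and hence the absence of a reversed $1/D$ shift, also holds for untruncated dispersion forces,
$J\sim r^{-6}$.

Narrow pores do nevertheless differ from wide ones. Suppose that in the DFT
\bb
\rho^\dagger<\rho_w<\rho_l. \label{lock}
\ee
Then Eq.~(\ref{plus}) allows $\rho_+=\rho_w$. The real bottom is itself a $+$ end, so $W_B=0$. The $1/D$ shift vanishes, and $\theta_E=\theta$ to
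this order, although the walls are only partially wet. Since $\mu_c<\mus$ keeps $\rho^\dagger$ below $\rho_l$, condition (\ref{lock}) describes a
range of walls next to the wetting point $\rho_w=\rho_l$. The range depends on the width and closes as $L\to\infty$, in agreement with the
macroscopic result $w>0$. This confirms the suggestion of Ref.~\cite{mp18} that pinning can disappear at a non-zero contact angle. It also agrees
with the pore-dependent capillary wetting temperature found numerically in Ref.~\cite{yatsyshin}. We have shown that condition (\ref{lock}) is
sufficient, and do not claim that it is necessary.

Our microscopic proofs use the fact that strengthening an attraction anywhere raises the density everywhere. Packing effects spoil this property,
so the proofs do not cover the Rosenfeld functional of Ref.~\cite{mp18}, and we do not explain the reversed shift reported there at
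$\theta\approx20^\circ$. If Eq.~(\ref{main}) extends to that functional, the reported slope could persist at large $D$ only with
$W_T\gtrsim0.12\,\gamma L$. Calculations with a closely related functional instead found that the meniscus leaves the mouth continuously under
partial wetting \cite{mp14}, which corresponds to $W_T=0$. A direct check would be to compare the filled state with states whose meniscus lies low
in the groove. For the lattice gas with an open reservoir we have proved Eq.~(\ref{main}) but not Eq.~(\ref{top}).

To summarize, the depth correction to the Kelvin equation is set by the difference between the free energies binding the meniscus to the two ends
of the pore. This remains exact at molecular widths and, for the lattice gas, beyond mean-field theory. In macroscopic capillarity and in van der
Waals DFT an open mouth does not bind the meniscus, so the $1/D$ correction either delays condensation or vanishes. For wide grooves, cylinders and
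circumscribed polygons without corner filaments it is given explicitly, together with the next order, by Eqs.~(\ref{w}) and (\ref{explicit}).

\section*{Supplementary material}

\subsection*{A. The jump in a wide pore}

We first note that $w$ and $V_0$ do not depend on $D>H$. For $\eta>0$, replacing $u$ by $\min(u,u_0+\eta)$ leaves the dry set unchanged and sets
$e=0$ wherever $u$ is altered. For a minimizer of $G$, the function $(u-u_0-\eta)_+$ must therefore be constant. It vanishes on the dry set, which
has positive area, so $u\leq u_0$.

Next we show that all states with $G<0$ have bounded volume. Let $\kappa=1-\max\sin\psi>0$, so that $e\geq\kappa|\nabla u|-1$. Let $a(\tau)$ be the
area of $\{u\leq\tau\}$ and $\ell(\tau)$ the length of its boundary inside $\Sigma$. In Eq.~(\ref{G}), discard the non-negative contribution of
the interface above height $\tau$, and use $\cos\psi-\cos\theta_B\leq1$. The coarea formula then gives
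\bb
y(\tau)\equiv\kappa\int_0^\tau\ell\,d\tau'<a(\tau)\leq A. \label{y}
\ee
The relative isoperimetric inequality states that $\ell\geq k\sqrt{\min(a,A-a)}$, where $k>0$ depends only on $\Sigma$. Also $a(0)>0$, since $G<0$.
As long as $a\leq A/2$ we thus have $y>0$ and $y'\geq\kappa k\sqrt y$. By Eq.~(\ref{y}) this can last only up to a height
$\sqrt{2A}/(\kappa k)$. Once $a>A/2$ we have $A-a\leq\sqrt{A/2}\,\ell/k$, and $\int\ell\leq A/\kappa$. Adding the two ranges,
\bb
V=\int_0^\infty(A-a)\,d\tau\leq V_1\equiv\frac{3A^{3/2}}{\kappa k}.
\ee

Now take $D$ so large that $V_D>V_1+\gamma w/\pK$. Minimizers exist by compactness in the space of functions of bounded variation, because
\bb
G=\int_\Sigma e-(1-\cos\theta_B)\,a(0) \label{lsc}
\ee
is lower semicontinuous in $L^1$. For $\Delta p>0$, a minimizer of $\Omega$ with $G\geq0$ must have $V\geq V_D$, or the raised meniscus would beat
it. Every minimizer therefore has $V\leq V_1$ or $V\geq V_D$. The equilibrium volume is non-decreasing in $\Delta p$. It is of the first kind at
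$\Delta p=0$, and of the second for $\Delta p>\gamma w/(V_D-V_1)$. Hence it crosses the gap exactly once.

At the crossing, limits from the two sides give coexisting minimizers with $V_g\leq V_1$, $G_g\geq-w$ and $V_l\geq V_D$, $G_l\geq0$. Comparison
with the bound state and the raised meniscus gives
\begin{align}
\gamma G_g-\Delta p\,V_g&=\gamma G_l-\Delta p\,V_l\nonumber\\
&\leq\min(-\gamma w-\Delta p\,V_0,\,-\Delta p\,V_D), \label{compare}
\end{align}
and therefore
\bb
\frac{\gamma w}{V_l-V_0}\leq\Delta p\leq\frac{\gamma w}{V_D-V_g}. \label{squeeze}
\ee
As $D\to\infty$ we have $\Delta p\to0$, and $V_l-V_D\leq AH$. Equation (\ref{compare}) then gives $G_g\to-w$ and $G_l\to0$.

The gas-like profiles have bounded volume and, by Eq.~(\ref{y}), bounded variation. Their limit points minimize $G$, so $\limsup V_g\leq V_0$. The
liquid-like profiles obey $a(0)D\leq\int(D-u)\leq AH$, so Eq.~(\ref{lsc}) gives $\int_\Sigma e\to0$. The functions $u-D\leq0$ are then bounded in
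$L^1$ and in variation, and every limit point is a vertical translate of $u_0$. Such a translate lies at or below $u_0-H$, so $V_l-V_D\to0$.
Equation (\ref{squeeze}) now yields Eq.~(\ref{wide}).

\subsection*{B. Three properties of the models}

We keep $\mu$ in a small fixed interval about $\mu_c$, below $\mus$, and write $C$ for constants independent of $D$ and $\mu$. The reservoir is
counted as part of the top. In model (iii), layers with a modified potential are also counted as part of the ends. Let $\Gamma^{bt}(z)$ be the
adsorption per unit depth at height $z$, so that $N^{bt}=\int_0^D\Gamma^{bt}dz$. On the lattice, integrals are sums, and we take a periodic length
along the groove, divide by it, and send it to infinity. In models (i) and (ii) we use the largest minimizer.

In the DFT, minimizers are continuous in the fluid region and obey
\bb
f'(\rho)-J*\rho=\mu, \label{EL}
\ee
where the convolution includes the frozen densities. They satisfy $\rho\leq\rho_+$. Indeed, a maximum $\bar\rho>\rho_+$ would give
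$f'(\bar\rho)-\bar\rho\int J\leq\mu$. The left side is the bulk chemical potential at density $\bar\rho$. For $\mu$ near $\mu_c$ this contradicts
$\rho_+>\rho^\dagger$.

{\it Order.} The density increases with $\mu$ and with any added attraction. It increases when an end is replaced by $+$, or when a $+$ end is
moved inwards. It decreases under the same operations with $-$. In model (iii) these statements follow from the FKG inequality \cite{fkg}, by which
increasing functions of the occupation numbers are positively correlated. In models (i) and (ii) they follow from
\bb
\Omega[\max(\rho,\rho')]+\Omega[\min(\rho,\rho')]\leq\Omega[\rho]+\Omega[\rho'],
\ee
where in (i) $\rho$ is the indicator of the liquid. If $\rho$ is a minimizer, and $\rho'$ is a minimizer for a stronger attraction, this inequality
shows that $\max(\rho,\rho')$ also minimizes the second problem. We apply it to the region common to two pores, regarding everything outside as
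frozen.

{\it Thermodynamics.} Each $\omega^{bt}$ is concave in $\mu$, with $-\partial_\mu\omega^{bt}=N^{bt}+O(1)$. The remainder is the content of the ends,
and is absent for $\pm$ ends. Changing an end alters $\omega$ by at most $C$. So does cutting the pore in two, and hence $\omega^{bt}/D$ converges
to the grand potential per unit depth of the infinite pore. By concavity, $\limsup N/D\leq\Gamma_g$ at fixed $\mu<\mu_c$, and
$\liminf N/D\geq\Gamma_l$ at fixed $\mu>\mu_c$. If $\mu\to\mu_c$ as $D\to\infty$, all limit points of $N/D$ lie in $[\Gamma_g,\Gamma_l]$.

{\it Decoupling of the ends.} Define
\bb
U_\pm=\omega^{b\pm}+\omega^{\pm t}-\omega^{\pm\pm},\qquad M^{bt}_\pm=U_\pm-\omega^{bt}.
\ee
We claim that, for large $D$,
\bb
0\leq M^{bt}_\pm\leq\frac CD\left(N^{++}-N^{--}\right). \label{cut}
\ee

For the lower bound we integrate over a boundary field, following Fr\"ohlich and Pfister \cite{fp}. Turn the bottom into $+$ by increasing an
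attraction $\lambda$ localized there. This is $\cos\theta_B$ in (i), the frozen density below $z=0$ in (ii), and the fields on the end sites and
first layer in (iii). With $n=-\partial_\lambda\omega$ the conjugate density,
\bb
M_+^{bt}=\int d\lambda\left(n^{\lambda+}-n^{\lambda t}\right), \label{sumrule}
\ee
which is non-negative by the order property. For $t=-$ the integrand also decreases with $D$. Hence $W_B=\lim M_+^{b-}(\mu_c)$ exists and is
non-negative. Turning the top into $-$ by a growing repulsion shows in the same way that $M_-^{bt}\geq0$ and that $W_T=\lim M_-^{+t}(\mu_c)$ exists.

For the upper bound in models (i) and (ii), cut the ordered minimizers for $++$ and $bt$ at a height $z$ and exchange their upper parts. This
produces trial states for $+t$ and $b+$. In (i) the total cost is at most $2\gamma[\Gamma^{++}(z)-\Gamma^{bt}(z)]$ for almost every $z$. In (ii), let
$r_c$ be the range of $J$, take $r_c<z<D-r_c$, and let $\delta\rho\geq0$ be the difference of the two profiles. The cost is then
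\bb
\iint_{z_1<z<z_2}\!\!J\,\delta\rho({\bf r}_1)\delta\rho({\bf r}_2)\leq C\!\int_{z-r_c}^z\!(\Gamma^{++}-\Gamma^{bt})\,dz'.
\ee

In (iii), let $\xi$ be the configuration of layer $z$. Let $Z_t(\xi)$ be the partition function of everything above that layer, including the bonds
to $\xi$, and put $g=Z_+/Z_t$. With $\beta=1/k_BT$, Jensen's inequality gives
\bb
e^{-\beta M_+^{bt}}=\langle g^{-1}\rangle_{++}\langle g\rangle_{bt}\geq e^{\langle\ln g\rangle_{bt}-\langle\ln g\rangle_{++}}.
\ee
Adding a particle to $\xi$ multiplies each $Z$ by a factor between $1$ and $e^{\beta J}$. So $\beta J|\xi|-\ln g$ is increasing, where $|\xi|$ is the
number of particles in the layer. Its mean is therefore larger for $++$ than for $bt$, and $M_+^{bt}\leq J[\Gamma^{++}(z)-\Gamma^{bt}(z)]$.

In all three models, averaging over $z$ and using $N^{bt}\geq N^{--}$ gives Eq.~(\ref{cut}) for $M_+$. The same argument, applied to the ordered
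pair $bt$ and $--$, gives it for $M_-$.

\subsection*{C. The shift at any width}

We begin with the pore with ends $+-$. For $\mu<\mu_c$ we have $\Gamma^{--}(z)\leq\Gamma_g$ at every $z$ and $D$. To see this, place the pore at any
position inside a much deeper $--$ pore. By the order property, $\Gamma^{--}(z)$ is a lower bound for the local adsorption of the deeper pore, except
within a distance $D$ of its ends. The mean adsorption of that pore is asymptotically at most $\Gamma_g$. Now put
\bb
Q_D(s)=\int_0^D\left[\Gamma^{+-}(z;\mu_c-s)-\Gamma_g\right]_+dz.
\ee
Then $Q_D\leq N^{+-}-N^{--}$. Integrating over the chemical potential, in the manner of Ref.~\cite{lml}, turns the right side into differences of
grand potentials. This gives $\int_0^{s_0}Q_D\,ds\leq2C$ for a fixed $s_0>0$. Moreover $Q_D$ increases with $D$ and decreases with $s$. Its limit
$Q$ is therefore decreasing and integrable, so that
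\bb
sQ(s)\leq\int_0^sQ(s')\,ds'\to0\qquad(s\to0).
\ee
This proves Eq.~(\ref{nofill}) for the ends $+-$. Exchanging the roles of liquid and gas, and of top and bottom, gives the corresponding lower
bound above $\mu_c$. Thus, for fixed $x$,
\bb
\frac1DN^{+-}\!\left(\mu_c+\frac xD\right)\to
\begin{cases}\Gamma_g,&x<0,\\ \Gamma_l,&x>0.\end{cases} \label{step}
\ee
By reflection the same holds for the ends $-+$.

By the order property, any pore with a $+$ end now has $N/D\to\Gamma_l$ for $x>0$. Any pore with a $-$ end has $N/D\to\Gamma_g$ for $x<0$.
Integrating over $x$, we find
\begin{align}
U_+(\mu_+)&=U_+(\mu_c)-\Gamma_lX+o(1),\nonumber\\
U_-(\mu_-)&=U_-(\mu_c)+\Gamma_gX+o(1).
\end{align}
The equal-area rule (\ref{area}) can be written as
\begin{align}
D\,\Delta\Gamma(\mu_{cc}-\mu_c)={}&\omega^{bt}(\mu_+)-\omega^{bt}(\mu_-)\nonumber\\
&+(\Gamma_g+\Gamma_l)X+o(1).
\end{align}
We substitute $\omega^{bt}=U_\pm-M_\pm^{bt}$ at $\mu_\pm$, and use the identity $U_+-U_-=M_+^{b-}-M_-^{+t}$ at $\mu_c$. The result is
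\begin{align}
D\,\Delta\Gamma(\mu_{cc}-\mu_c)={}&W_B-W_T+o(1)\nonumber\\
&-M_+^{bt}(\mu_+)+M_-^{bt}(\mu_-). \label{almost}
\end{align}

It remains to bound the last two terms. The integral of $N^{++}-N^{--}$ from $\mu_c$ to $\mu_+$ is at most $2C$. On this interval
$N^{++}/D\to\Gamma_l$, and $N^{--}$ is increasing. Therefore
\bb
\Gamma_l-N^{--}(\mu_+)/D\leq2C/X+o(1).
\ee
Similarly $N^{++}(\mu_-)/D-\Gamma_g\leq2C/X+o(1)$. These bounds show that the window contains all but a fraction $O(1/X)$ of the step. By
Eq.~(\ref{cut}) they also show that both remaining terms in Eq.~(\ref{almost}) are $O(1/X)+o(1)$. This proves Eq.~(\ref{main}).

\subsection*{D. The mouth does not bind the meniscus}

It suffices to prove Eq.~(\ref{nofill}) for the real top, with either the real bottom or a $+$ bottom. In the latter case this bound and
$N^{+t}\geq N^{+-}$ show that $N^{+t}$ obeys Eq.~(\ref{step}), so its $1/D$ shift is zero. Since $W_B=0$ for $b=+$, Eq.~(\ref{main}) then gives
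$W_T=0$.

In model (i) the mouth is a $-$ end, as shown below Eq.~(\ref{macro}). In model (iii) with an inert lid, the pore is nowhere more attractive than a
$+-$ pore. In both cases the bound follows from part C and the order property.

In the DFT we must control the fluid in the reservoir. We use the following result of Alberti and Bellettini \cite{ab}. For a non-negative even
kernel with finite first moment, and a double-well local free energy, there is a monotone planar profile that minimizes the interfacial free energy.
Here this is a decreasing solution $\rho^*(z)$ of Eq.~(\ref{EL}) at $\mu=\mus$, with $\rho^*(-\infty)=\rho_l$ and $\rho^*(\infty)=\rho_g$. It is
continuous, because $f'$ has a continuous inverse.

We slide this profile down onto the equilibrium profile $\rho$, as in Ref.~\cite{bn}. The fluid region is bounded and $\rho\leq\rho_+<\rho_l$, so
$\rho^*(z-\zeta)>\rho$ there when $\zeta$ is large. Decrease $\zeta$ until $\rho^*(D-\zeta)=\rho_w$. Throughout this process $\rho^*(z-\zeta)$ is at
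least as large as all the frozen densities. For a $+$ bottom this requires $D$ to be large, which is all we need. Suppose that the two profiles first
touch at a point in the closure of the fluid region. At that point Eq.~(\ref{EL}) would give
\bb
\mu=f'(\rho)-J*\rho\geq f'(\rho^*)-J*\rho^*=\mus,
\ee
which is false. So they never touch, and
\bb
\rho({\bf r})\leq\rho^*(z-\zeta)\leq\rho_w\qquad\text{for }z>D.
\ee
The first inequality also keeps the film on the outer face microscopic up to saturation, as expected for partial wetting.

Let $K$ be the height of the reservoir, and consider the column $\Sigma\times(0,D+K)$. The density around it is at most $\rho_w$ at the sides, at
most $\rho_+$ below, and zero above. These are the surroundings of a $+-$ pore of depth $D+K$. By the order property, $\rho$ in the column lies below
the profile of that pore. Hence $N(\mu_c-s)\leq\Gamma_gD+Q(s)$, whatever the size of the reservoir.

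The proof of this last bound uses only the order and thermodynamic properties, the latter for $\pm$ ends. Both hold for $J\sim r^{-6}$, since the
potential of a half-space then decays as $z^{-3}$ and is integrable. Equation (\ref{nofill}) therefore remains valid with dispersion forces.

\end{document}
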